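# The possible spectra of an indefinite generalized eigenvalue problem: the optimal count and a Horn theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chugunova and Pelinovsky related the number of eigenvalues of $Au=\gamma Ku$ to the numbers of discrete eigenvalues of the self-adjoint operators $A$ and $K^{-1}$. We replace their upper bound by the optimal one. We then determine all relations between the eigenvalues themselves. Given the discrete spectra of $A$ and $K^{-1}$, we give necessary and sufficient conditions on the locations, multiplicities and Krein signatures of the isolated eigenvalues and of the embedded eigenvalues of nonpositive type. The main step is the solution of Horn's problem for the product of two indefinite Hermitian matrices.

## 1. Setting and known results

Let $A$ and $B$ be self-adjoint operators in a complex Hilbert space $H$, with $K=B^{-1}$ bounded. We study $Au=\gamma Ku$, that is, the eigenvalues of $T=BA$. For the stability problem $L_+u=-\lambda w$, $L_-w=\lambda u$, the operators $A,B$ are the compressions of $L_+,L_-$ to $(\ker L_-)^\perp$, and $\gamma=-\lambda^2$. Our hypothesis is the following.

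**(H)** For some $\omega_+\ge0$ and $\omega_->0$, the spectral subspaces $H_A$ of $A$ for $(-\infty,\omega_+)$ and $H_B$ of $B$ for $(-\infty,\omega_-)$ have finite dimensions $N_A$ and $N_K$. Moreover $\inf\sigma_{\rm ess}(A+\delta K)>0$ for some $\delta>0$.

The last condition is automatic if $\omega_+>0$. The assumptions of [CP] imply (H).

Write $[u,v]=(Ku,v)$, let $\operatorname{neg}$ denote the number of negative squares of a form, and put $\kappa=\operatorname{neg}K$ and $\Omega=\omega_+\omega_-$. We call eigenvalues in $[\Omega,\infty)$ *embedded* and all others *isolated*. Let $E_\gamma$ be the root space of $T$ at $\gamma$. We use these counts:

- For real $\gamma$, $N_p(\gamma)$ and $N_n(\gamma)$ are the largest dimensions of a nonnegative and of a nonpositive subspace of $E_\gamma$ for $[\cdot,\cdot]$.
- $N_c$ is the total algebraic multiplicity in $\operatorname{Im}\gamma>0$.
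- $N_{\rm iso}$ is the total algebraic multiplicity of the isolated eigenvalues.
- $N_{\rm emb}=\sum_{\gamma\ge\Omega}N_n(\gamma)$.

**Counts.** Building on [Gr, KKS] and related work, Chugunova and Pelinovsky [CP, Theorem 3] proved, for simple embedded eigenvalues and small $\delta>0$,

$$N_c+\sum_{\gamma\in\mathbb R}N_n(\gamma)=\kappa,\qquad N_c+\sum_{\gamma<0}N_p(\gamma)+\sum_{\gamma\ge0}N_n(\gamma)=\operatorname{neg}(A+\delta K).\tag{1}$$

If $\omega_+>0$ and there are no embedded eigenvalues, their Theorem 4 and its corollary give

$$N_c+\sum_{\gamma<\Omega}N_p(\gamma)\le N_A+N_K,\qquad N_{\rm iso}\le N_A+N_K+\kappa.\tag{2}$$

Lin and Zeng [LZ] proved an index formula of type (1) for general Hamiltonian operators, with arbitrary embedded eigenvalues. Philipp [Ph] bounded the change of eigenvalue counts in a real gap under finite rank perturbations in a Pontryagin space. Nakatsukasa and Noferini [NN] gave sharp inertia bounds for matrix pencils. These results concern numbers of eigenvalues.

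**Locations.** For positive definite matrices $A,B$ with given spectra, Klyachko [K1, K2] described the possible spectra of $BA$. By [KT], they are given by Horn's inequalities [Ho] for the logarithms. If one factor is definite, necessary inequalities are due to Ostrowski, Li and Mathias [LM], and Xi and Zhang [XZ]. Foth [Fo] and Paradan [Pa] treat a different, additive problem for pseudo-Hermitian matrices whose eigenvalues of opposite signature are separated. I know of no previous characterization for a product of two indefinite factors.

## 2. Results

**Theorem 1 (optimal count).** Assume (H), with no restriction on embedded eigenvalues.

(a) $N_{\rm iso}$ is finite and the first identity in (1) holds. For every real $\mu<\Omega$ that is not an eigenvalue,

$$N_c+\sum_{\gamma<\mu}N_p(\gamma)+\sum_{\gamma>\mu}N_n(\gamma)=\operatorname{neg}(A-\mu K).\tag{3}$$

(b) If $\omega_+>0$, then

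$$N_c+\sum_{\gamma<\Omega}N_p(\gamma)+N_{\rm emb}\le N_A+N_K-\kappa,\qquad N_{\rm iso}+2N_{\rm emb}\le N_A+N_K.\tag{4}$$

For any prescribed eigenvalues of $A$ below $\omega_+$ and of $B$ below $\omega_-$, some pair attains equality.

Part (a) is a version of the known index formula. Part (b) improves (2). The main new results are Theorems 2 and 3, which need some notation.

### Triples and data

The *signed spectrum* of $(A,B)$ lists each real $\gamma$ with sign $+$ exactly $N_p(\gamma)$ times and with sign $-$ exactly $N_n(\gamma)$ times. It lists each nonreal eigenvalue according to its multiplicity, with the sign of $\operatorname{Im}\gamma$.

A *triple* $(a,b,\Sigma)$ of length $n$ consists of $n$ real numbers $a_i$, $n$ nonzero real numbers $b_i$, and $n$ pairs $(\gamma_j,\eta_j)\in\mathbb C\times\{\pm1\}$. The nonreal entries must come in pairs $(\gamma,+),(\bar\gamma,-)$ with $\operatorname{Im}\gamma>0$. The triple is *realizable* if there are Hermitian matrices $A,B$ with spectra $a,b$ and signed spectrum $\Sigma$. Convergence of triples means entrywise convergence after reordering.

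Suppose no entry is zero. Order $\Sigma$ so that $\ell_j=\log|\gamma_j|$ is nonincreasing. Give $j$ the *type*

$$t_j=(\epsilon_j,\eta_j),\qquad \epsilon_j=-\eta_j\ \text{ if }\gamma_j<0,\qquad \epsilon_j=\eta_j\ \text{ otherwise}.$$

Let $\alpha^+$ and $\alpha^-$ list $\log|a_i|$ for the positive and the negative $a_i$, in nondecreasing order. Define $\beta^\pm$ from $b$ in the same way. The word $w=(t_1,\dots,t_n)$ and the five lists $\ell,\alpha^\pm,\beta^\pm$ form a *datum* $D$. A triple can have several data, because ties among the $\ell_j$ can be ordered in any way.

A datum is *balanced* if $\alpha^\pm$ has length $\#\{j:\epsilon_j=\pm\}$ and $\beta^\pm$ has length $\#\{j:\eta_j=\pm\}$. This is exactly the pair of identities (1).

A *selection* $I$ is a choice of indices from each of the five lists such that the selected entries again form a balanced datum. Put

$$\deg I=\sum_I\ell_j-\sum_I\alpha^\pm_i-\sum_I\beta^\pm_i .$$

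The *slope* of a nonempty $I$ is $\deg I$ divided by the number of selected $\ell_j$.

### The inequalities

Let $V=\mathbb C^n$, $P=\operatorname{diag}(\epsilon_j)$ and $Q=\operatorname{diag}(\eta_j)$. The joint eigenspaces $V_t$ of $P,Q$ grade $V$ by the four types. A map of graded spaces is *even* if it preserves types, and *odd* if it sends each type $t$ to $-t$. A *configuration* for $w$ consists of:

- complete flags $F^{\alpha^\pm}$ in $\ker(P\mp1)$ and $F^{\beta^\pm}$ in $\ker(Q\mp1)$;
- a complete flag $\mathcal E$ of graded subspaces of $V$, with $\mathcal E_j/\mathcal E_{j-1}$ of type $t_j$;
- an odd map $N$ with $N\mathcal E_j\subset\mathcal E_{j-1}$ for all $j$.

Configurations form an irreducible variety $\mathcal C_w$, a vector bundle over a product of flag varieties.

A *subobject* is a graded $N$-invariant subspace $W$. Its *position* is the selection of those indices at which the intersections of $W$ with the five flags grow. By Chevalley's theorem, the set of positions of subobjects is constant on a dense Zariski-open subset of $\mathcal C_w$. Call this finite set $\mathcal H_w$. It depends only on $w$.

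Let $\Gamma_w$ be the rational polyhedral cone of balanced data with word $w$ satisfying

$$\deg D=0,\qquad \deg I\le0\quad\text{for all }I\in\mathcal H_w.\tag{5}$$

There is also a purely combinatorial test. For disjoint selections $I,I'$ put $c(I,I')=c_1+c_2-c_3$, where:

- $c_1$ counts pairs $i\in I$, $i'\in I'$ with $i<i'$, both from the same one of the four lists $\alpha^\pm,\beta^\pm$;
- $c_2$ counts pairs $j\in I$, $j'\in I'$ from the list $\ell$ with $j>j'$ and $t_j=-t_{j'}$;
- $c_3$ counts such pairs with $j>j'$ and $t_j=t_{j'}$.

By recursion on $n$, call a balanced datum *good* unless it can be partitioned into $m\ge2$ nonempty good selections $I_1,\dots,I_m$ with strictly decreasing slopes and $\sum_{p<q}c(I_p,I_q)=0$.

**Theorem 2 (indefinite Horn theorem).** For a triple without zero entries, the following are equivalent.

1. It is realizable.
2. One of its data lies in the corresponding cone $\Gamma_w$.
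3. One of its data is balanced, has degree zero, and is good.

A triple with zero entries is realizable if and only if it is a limit of realizable triples without zero entries.

Thus the arguments of the nonreal eigenvalues are unconstrained. For fixed $a,b,w$, the logarithms of the moduli are governed by a convex polytope. If $A,B>0$, then $N=0$ and we recover Klyachko's theorem.

**Example.** Let $A,B$ have eigenvalues $a_1,a_2,-a_3$ and $b_1,b_2,-b_3$, where all $a_i,b_i>0$, $a_1\le a_2$ and $b_1\le b_2$. Let $\gamma_1>\gamma_2>\gamma_3>0$ have product $\det BA$.

- For the signs $(+,-,+)$, a generic $N$ is one Jordan block, and (5) says $\gamma_1\le a_2b_2$ and $\gamma_3\ge a_1b_1$.
- For the signs $(-,+,+)$, it says $\gamma_1\le a_3b_3$, $\gamma_2\ge\max(a_1b_2,a_2b_1)$ and $a_1b_1\le\gamma_3\le a_2b_2$.

### Operators

Fix $\omega_+\ge0$ and $\omega_->0$. Call entries $a_i\ge\omega_+$, $b_i\ge\omega_-$, and $(\gamma,+)$ with $\gamma\ge\Omega$ *padding*. The *reduced lists* of a pair satisfying (H) are the spectra of $A$ and $B$ and the signed spectrum, with all padding deleted.

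**Theorem 3 (complete description).** Let $a,b,\Sigma$ be finite lists without padding, with $a,b$ of lengths $N_A,N_K$. They are the reduced lists of a pair satisfying (H) if and only if they can be padded to a realizable triple of length $2(N_A+N_K)$. The pair can then be chosen with absolutely continuous spectra $[\omega_\pm,\infty)$ and otherwise only finitely many eigenvalues.

When $\omega_+>0$ and no entry is zero, Theorem 2 turns this criterion into finitely many linear feasibility problems. We do not prescribe Jordan structure, and we do not claim that the list (5) is minimal.

The following consequence is a quantitative form of (1). By (1), both sides have $\nu+\kappa$ factors.

**Corollary 4.** Assume (H), $\omega_+>0$ and $\ker A=0$, and let $\nu=\operatorname{neg}A$. Let $a_1\le a_2\le\cdots$ be the eigenvalues of $A$ below $\omega_+$, continued by the constant $\omega_+$. Define $b_i$ likewise from $B$ and $\omega_-$. Then, with unstable eigenvalues counted by algebraic multiplicity,

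$$\prod_{\gamma\notin[0,\infty)}|\gamma|\ \prod_{\gamma>0}\bigl(\gamma\max(\gamma,\Omega)\bigr)^{N_n(\gamma)}\ \ge\ \prod_{i=1}^{\nu+\kappa}|a_ib_i|.$$

For all prescribed $a_i,b_i$, some pair attains equality.

**Sources of the methods.** Lemma 7 adapts Horn's observation [Ho] that critical pairs are reducible. The use of semistability and quivers follows [K1, CG]. Proposition 11 uses an explicit form of the hyperkähler rotation behind the Kostant–Sekiguchi correspondence; compare [CN]. The recursion follows Reineke's method [Re].

## 3. Matrices: counting, limits and scaling

In Sections 3–6, $H=\mathbb C^n$. We use two standard facts [GLR, Chapters 4–5].

- The spaces $E_\gamma$ and $E_{\gamma'}$ are orthogonal for $[\cdot,\cdot]$ unless $\gamma'=\bar\gamma$. So $H$ is the orthogonal sum of the nondegenerate spaces $E_\gamma$, $\gamma$ real, and $E_\gamma+E_{\bar\gamma}$, $\operatorname{Im}\gamma>0$.
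- Each real root space is an orthogonal sum of Jordan blocks whose Gram matrices are $\pm$ the antidiagonal identity.

Let $\mu$ be real and not an eigenvalue. On a real root space the Hermitian forms $[(\gamma-\mu+\tau(T-\gamma))u,v]$, $0\le\tau\le1$, are nondegenerate. So $A-\mu K$ has the inertia of $(\gamma-\mu)K$ there. On $E_\gamma+E_{\bar\gamma}$, both $K$ and $A-\mu K$ are nondegenerate and vanish on each summand.

This proves (3) and the first identity in (1) for matrices. In particular, the data of realizable triples are balanced. If $E$ is the sum of the isolated root spaces, the same argument on $E$ with $\mu=\Omega$ gives, for the restricted forms,

$$\dim E=\operatorname{neg}\bigl((A-\Omega K)|_E\bigr)+\operatorname{neg}(K|_E).\tag{6}$$

**Lemma 5.** The signed spectrum depends continuously on $(A,B)$. A triple that is a limit of realizable triples is realizable.

*Proof.* The Riesz subspace for a small disc centred at a real eigenvalue varies continuously and is nondegenerate. Its inertia is therefore locally constant, and this inertia counts the signs in the disc. The second claim follows by passing to convergent subsequences of the realizing matrices. ∎

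Call a signed spectrum *regular* if the $\gamma_j$ are nonzero and distinct, and only conjugate entries have equal moduli.

**Lemma 6.** For each real eigenvalue choose an integer $0\le k_\gamma\le\min(N_p(\gamma),N_n(\gamma))$. There are Hermitian $A'$ arbitrarily close to $A$ such that $(A',B)$ has regular signed spectrum, with exactly $k_\gamma$ nonreal pairs near each real eigenvalue $\gamma$.

*Proof.* We perturb $T$ on each orthogonal summand, keeping it self-adjoint for $[\cdot,\cdot]$. It suffices to reach a simple spectrum with the required pairs. The real eigenvalues and the conjugate pairs can then be moved independently.

On $E_\gamma+E_{\bar\gamma}$, perturb $T|_{E_\gamma}$ to have simple spectrum, and perturb $T|_{E_{\bar\gamma}}$ by the adjoint.

On a real root space, use induction on $k_\gamma$. If $k_\gamma=0$, put a small $\varepsilon>0$ on the subdiagonal of each upper triangular Jordan block. The result is self-adjoint and similar to a real symmetric matrix. It has an eigenbasis orthogonal for $[\cdot,\cdot]$, so its eigenvalues can be separated.

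If $k_\gamma>0$, there is a neutral eigenvector $e$. Indeed, take the start of a nontrivial Jordan chain, or any nonzero neutral vector if there is no such chain. Choose a neutral $f$ with $[e,f]=1$, and let $U$ be the orthogonal complement of $\{e,f\}$ in $E_\gamma$. On $\mathbb Ce\oplus U\oplus\mathbb Cf$ the matrix $T$ is block triangular, with diagonal blocks $\gamma,T_U,\gamma$ and $T_U$ self-adjoint. Treat $T_U$ by induction, and add $i\varepsilon$ and $-i\varepsilon$ to the outer blocks, for a small generic $\varepsilon$. ∎

**Lemma 7 (scaling and rotation).** Take a realizable triple with regular $\Sigma$. Raise the moduli of all entries to a power $s>0$, keeping the signs of the real entries and all $\eta_j$. Give each nonreal pair any arguments $\pm\varphi$, $0<\varphi<\pi$. The resulting triple is realizable.

*Proof.* The parameters range over a connected set. The realizable ones form a nonempty subset, which is closed by Lemma 5. We show that it is open.

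Decompose a realization into an orthogonal sum of pairs that have no proper common reducing subspace. It suffices to deform each summand. So let $(A,B)$ be such a pair, of size $m$. We claim that the map

$$U\mapsto\bigl(\operatorname{tr}(BUAU^*)^k\bigr)_{k=1}^{m-1}\in\mathbb R^{m-1}$$

on the unitary group is a submersion at $U=1$.

The derivative of the $k$-th coordinate in a skew-Hermitian direction $R$ is $k\operatorname{tr}\bigl(R(T^{*k}-T^k)\bigr)$. If the differential is not onto, then $f(T)=f(T^*)$ for some real polynomial $f\ne0$ with $f(0)=0$ and degree less than $m$. So $f(T)$ is Hermitian. Since $Af(T)=f(T^*)A$ and $f(T)B=Bf(T^*)$, it commutes with $A$ and $B$, and hence is scalar. But $T$ has $m$ distinct eigenvalues, so $f$ is constant. This contradiction proves the claim.

Now replace $A,B$ by $\operatorname{sgn}(A)|A|^r$ and $\operatorname{sgn}(B)|B|^r$, with $r$ near $1$. By the implicit function theorem, some $U$ gives the product the first $m-1$ power sums of the desired nearby spectrum. The determinant is automatically correct. Hence the characteristic polynomial is correct. The signs $\eta_j$ are correct by Lemma 5. ∎

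## 4. Linearization

Let $\pi_t$ be the orthogonal projection onto $V_t$. For a matrix $M$, put

$$M_{\rm ev}=\sum_t\pi_tM\pi_t,\qquad M_{\rm odd}=\sum_t\pi_{-t}M\pi_t.$$

Their sum is the block diagonal part of $M$ for the two eigenspaces of $PQ$.

Let $D$ be a balanced datum with distinct $\ell_j$. An *additive model* for $D$ consists of matrices $X,Y,Z$ with the following properties.

- **(M1)** $X$ is Hermitian, commutes with $P$, and has spectrum $\alpha^\pm$ on $\ker(P\mp1)$. The same holds for $Y,Q,\beta^\pm$.
- **(M2)** $Z=g\operatorname{diag}(\ell)g^{-1}$, where $g$ commutes with $PQ$ and $g^*Qg=Q$.
- **(M3)** $Z_{\rm ev}=(X+Y)_{\rm ev}$.

Condition (M2) is equivalent to the following: $QZ$ is Hermitian, and there are vectors $u_j$ with

$$Zu_j=\ell_ju_j,\qquad PQu_j=\epsilon_j\eta_ju_j,\qquad \eta_j(Qu_j,u_j)>0.$$

**Proposition 8.** Consider a triple without zeros whose $\gamma_j$ are real with distinct moduli, and whose datum is balanced. It is realizable if and only if its datum has an additive model.

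*Proof.* We begin with a computation. Let $X,Y$ satisfy (M1), let $R$ be skew-Hermitian with $RQ=-QR$, and suppose that as $s\downarrow0$,

$$A_s=P(1+sX)+o(s),\qquad B_s=Q\bigl(1+s(Y+R)\bigr)+o(s).\tag{7}$$

Then $T_s=B_sA_s=QP(1+sM)+o(s)$ with $M=X+P(Y+R)P$. Since $X_{\rm odd}=Y_{\rm odd}=R_{\rm ev}=0$, we have

$$Z:=M_{\rm ev}+M_{\rm odd}=(X+Y)_{\rm ev}-R_{\rm odd},$$

and $QZ$ is Hermitian.

Suppose $T_su_s=\sigma(1+s\lambda+o(s))u_s$, where $\sigma=\pm1$ and the unit vectors $u_s$ tend to $u$. Then $PQu=\sigma u$. Projecting the equation onto $\ker(PQ-\sigma)$ and dividing by $s$ gives $Zu=\lambda u$. Also $(B_s^{-1}u_s,u_s)\to(Qu,u)$.

*From a model to a realization.* Put $R=-Z_{\rm odd}$ and

$$A_s=Pe^{sX},\qquad B_s=e^{-sR/2}Qe^{sY}e^{sR/2}.$$

These matrices are Hermitian and satisfy (7). By first order perturbation theory at the semisimple eigenvalues $\pm1$ of $QP$ [Ka, II.2.3], the eigenvalues of $T_s$ are $\epsilon_j\eta_j(1+s\ell_j+o(s))$. For small $s$ they have distinct moduli, so they are real. Their signs are $\eta_j$ by the computation above. Apply Lemma 7 with exponent $1/s$, let $s\to0$, and use Lemma 5.

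*From a realization to a model.* By Lemma 7, the triple scaled by $s$ has a realization $A_s=P_se^{sX_s}$, $B_s=Q_se^{sY_s}$. Here $P_s=\operatorname{sgn}A_s$, $Q_s=\operatorname{sgn}B_s$, and $X_s,Y_s$ are bounded in $s$.

We have $T_s=Q_sP_s+O(s)$, and $T_s$ has eigenvalues $\pm1+O(s)$. The eigenvalues of a normal matrix can be matched with those of any other matrix to within $2n$ times the norm of the difference [Bh, Chapter VI]. So the unitary matrix $Q_sP_s$ has eigenvalues $\pm1+O(s)$. This gives $P_sQ_sP_s=Q_s+O(s)$.

Consequently $Q_s'=\operatorname{sgn}(Q_s+P_sQ_sP_s)$ commutes with $P_s$ and equals $Q_s+O(s)$. For small $s$, the integer traces of $P_s$, $Q'_s$ and $P_sQ_s'$ are $\sum\epsilon_j$, $\sum\eta_j$ and $\sum\epsilon_j\eta_j$. These determine the dimensions of the joint eigenspaces. After a unitary conjugation we may assume $P_s=P$ and $Q_s'=Q$.

Write $Q_s=Q(1+sR_s)$ and pass to a sequence $s\to0$ along which $X_s,Y_s,R_s$ tend to $X,Y,R$. Then (M1) and (7) hold. Since $Q_s^2=1$ and $Q_s^*=Q_s$, the limit $R$ is skew-Hermitian and anticommutes with $Q$.

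Limits of eigenvectors of $T_s$ give eigenvectors $u_j$ of $Z$ with eigenvalues $\ell_j$, with $PQu_j=\epsilon_j\eta_ju_j$ and $\eta_j(Qu_j,u_j)\ge0$. The $\ell_j$ are distinct, so the $u_j$ form a $Q$-orthogonal basis and none is neutral. Thus (M2) and (M3) hold. ∎

## 5. From additive models to inequalities

Fix a balanced datum. The degree and slope of a subobject are those of its position. A configuration is *semistable* if no nonzero subobject has larger slope than $V$.

Let $\xi$ run over the four lists $\alpha^\pm,\beta^\pm$. Put $\theta_k=\ell_k-\ell_{k+1}$. For each type $t=(\epsilon,\eta)$ that occurs, put $\theta_t=\ell_n-\max\alpha^\epsilon-\max\beta^\eta$. Summation by parts gives

$$\deg W=\sum_{k<n}\theta_k\dim(W\cap\mathcal E_k)+\sum_{\xi,i}(\xi_{i+1}-\xi_i)\dim(W\cap F_i^\xi)+\sum_t\theta_t\dim(W\cap V_t).\tag{8}$$

The coefficients in the first two sums are nonnegative.

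**Lemma 9.** Semistability is Zariski-open. A balanced datum lies in $\Gamma_w$ if and only if it has degree zero and admits a semistable configuration.

*Proof.* By (8), the pairs consisting of a configuration and a destabilizing subobject of given graded dimension form a closed set. Grassmannians are projective, so its image in $\mathcal C_w$ is closed. Hence a semistable configuration exists exactly when the generic one is semistable. For degree zero, this is (5). ∎

Now assume the $\ell_j$ are distinct. Let $V^k=\mathbb C^k$ be graded by $t_1,\dots,t_k$, with the corresponding matrices $P_k,Q_k$. A *chain* is a sequence of maps $C_k:V^k\to V^{k+1}$, $1\le k<n$, each a sum of an even and an odd map, such that

$$C_k^\#C_k-C_{k-1}C_{k-1}^\#=\theta_k\qquad(1\le k<n).\tag{9}$$

Here $C_0=0$ and $C_k^\#=Q_kC_k^*Q_{k+1}$.

**Lemma 10.** The matrices $\ell_n+C_{n-1}C_{n-1}^\#$ given by chains are exactly the matrices $Z$ in (M2).

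*Proof.* Put $Z_k=\ell_k+C_{k-1}C_{k-1}^\#$. By (9), $Z_k=\ell_{k+1}+C_k^\#C_k$ for $k<n$. Suppose inductively that $Z_k$ satisfies (M2) for $\ell_1,\dots,\ell_k$, with eigenvectors $u_j$. Then $Z_{k+1}C_ku_j=\ell_jC_ku_j$ and

$$(Q_{k+1}C_ku_j,C_ku_j)=(\ell_j-\ell_{k+1})(Q_ku_j,u_j).$$

So $C_k$ preserves the sign of each $u_j$, and it preserves its $PQ$-eigenvalue. The $Q_{k+1}$-orthogonal complement of $C_kV^k$ is a line on which $Z_{k+1}=\ell_{k+1}$. Sylvester's law in the two eigenspaces of $P_{k+1}Q_{k+1}$ shows that this line has the signs required by $t_{k+1}$.

Conversely, let $C_k$ be $\operatorname{diag}(\sqrt{\ell_j-\ell_{k+1}})_{j\le k}$ followed by the coordinate inclusion. This chain gives $\operatorname{diag}(\ell)$. Replace $C_{n-1}$ by $gC_{n-1}$. ∎

If all types are $(+,+)$, the lemma describes the Hermitian matrices with a given simple spectrum.

We use **King's theorem** [Ki, Sections 3 and 6] in the following form. Take a representation of a finite quiver on finite-dimensional Hermitian spaces, and rational weights $\theta_v$ at the vertices. Suppose that $\sum_v\theta_v\dim_v$ is zero for the representation and nonpositive for every subrepresentation. Then the closure of its orbit under changes of bases contains a representation whose arrows $z$ satisfy, at every vertex $v$,

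$$\sum_{z\text{ leaving }v}z^*z-\sum_{z\text{ entering }v}zz^*=\theta_v.$$

**Proposition 11.**

(a) If $D$ has an additive model, then $D\in\Gamma_w$.

(b) If $D\in\Gamma_w$ is rational and its five lists are strictly monotone, then $D$ has an additive model.

*Proof of (a).* Taking traces in (M3) gives $\deg D=0$.

The chains giving $Z$ form a nonempty closed set. Choose one that minimizes $\sum\operatorname{tr}C_k^*C_k$. Let $k<n$ and let $h$ be odd and Hermitian on $V^k$. Replacing $C_{k-1},C_k$ by $e^{\tau h}C_{k-1},C_ke^{-\tau h}$ gives another chain for $Z$. Differentiating at $\tau=0$ shows that the odd part of $C_k^*C_k-C_{k-1}C_{k-1}^*$ vanishes.

Write $C_k=x_k+y_k^*$, with $x_k$ even and $y_k:V^{k+1}\to V^k$ odd. Then $C_k^\#=x_k^*-y_k$. Put $\Delta_k=y_kx_k-x_{k-1}y_{k-1}$. Minimality says $\Delta_k^*+\Delta_k=0$, and the odd part of (9) says $\Delta_k^*-\Delta_k=0$. Together with the even parts, this gives for $k<n$

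$$y_kx_k=x_{k-1}y_{k-1},\tag{10}$$

$$x_k^*x_k+y_{k-1}^*y_{k-1}-x_{k-1}x_{k-1}^*-y_ky_k^*=\theta_k,\tag{11}$$

and also

$$y_{n-1}^*y_{n-1}-x_{n-1}x_{n-1}^*=\ell_n-Z_{\rm ev}.\tag{12}$$

Put $N=x_{n-1}y_{n-1}$ and $\hat x_k=x_{n-1}\cdots x_k$, with $\hat x_n=1$. By (10), $N\hat x_k=\hat x_{k-1}y_{k-1}$. So if $W\subset V$ is graded and $N$-invariant, the spaces $W^k=\hat x_k^{-1}W$ are mapped into one another by all $x_k,y_k$.

If a map $z$ sends the range of an orthogonal projection $\pi$ into that of $\pi'$, then $\operatorname{tr}(z^*z\pi)\le\operatorname{tr}(zz^*\pi')$. Sum this over all $x_k,y_k$ and use (11) and (12). With $\pi_W$ the orthogonal projection onto $W$, we get

$$\ell_n\dim W+\sum_{k<n}\theta_k\dim W^k\le\operatorname{tr}(Z_{\rm ev}\pi_W)=\operatorname{tr}(X\pi_W)+\operatorname{tr}(Y\pi_W).\tag{13}$$

Taking $W=0$ shows that every $\hat x_k$ is injective. Hence $\mathcal E_k=\hat x_kV^k$ is a graded flag of type $w$, and $N\mathcal E_k\subset\mathcal E_{k-1}$. Complete it to a configuration using eigenflags of $X$ and $Y$, with eigenvalues in increasing order.

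The left side of (13) is the sum of the $\ell_j$ in the position of $W$. The right side is at most the sum of the $\alpha_i^\pm$ and $\beta_i^\pm$ in that position, as one sees by computing the traces in orthonormal bases adapted to the flags. Thus $\deg W\le0$, and Lemma 9 applies.

*Proof of (b).* Take a semistable configuration, and form the following quiver representation, omitting zero spaces.

- The vertex $(k,t)$ carries $\mathcal E_k\cap V_t$. Its weight is $\theta_k$ if $k<n$ and $\theta_t$ if $k=n$.
- The arrows between these vertices are the homogeneous components of the inclusions $x_k:\mathcal E_k\to\mathcal E_{k+1}$ and of $y_k=N:\mathcal E_{k+1}\to\mathcal E_k$.
- For each list $\xi$, of length $m$ say, the vertex $(\xi,i)$, $1\le i<m$, carries $F_i^\xi$ and has weight $\xi_{i+1}-\xi_i$.
- The remaining arrows are the inclusions $z_i:F_i^\xi\to F_{i+1}^\xi$. Since $F_m^\xi$ is a sum of two spaces $V_t$, the last inclusion consists of two arrows ending at vertices $(n,t)$.

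By (8) the total weight is $\deg D=0$. In any subrepresentation, the spaces at the vertices $(n,t)$ sum to a subobject $W$. The other spaces lie in the corresponding $W\cap\mathcal E_k$ or $W\cap F_i^\xi$. So its weight is at most $\deg W\le0$.

Identify $\mathcal E_k$ with $V^k$ and apply King's theorem. The relations (10) hold initially and persist on the orbit closure. King's equations at the vertices $(k,t)$, $k<n$, are (11). Hence $C_k=x_k+y_k^*$ is a chain. It gives a matrix $Z$ satisfying (M2) and (12).

By the equations at the vertices $(\xi,i)$ and the definite case of Lemma 10, the Hermitian matrix $\xi_m-z_{m-1}z_{m-1}^*$ has spectrum $\xi$. These four blocks define $X$ and $Y$ satisfying (M1). Finally, by (12), the equations at the vertices $(n,t)$ are exactly (M3). ∎

## 6. Proof of Theorem 2

The *flattening* of a triple replaces each nonreal $\gamma_j$ by $|\gamma_j|$ and keeps $\eta_j$. It has the same data as the original triple.

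**(1) implies (2).** Approximate the triple by regular ones, using Lemma 6 with all $k_\gamma=0$. Rotate the arguments of the nonreal pairs towards zero by Lemma 7. By Lemma 5 the flattening is realizable.

By Lemma 6 again, the flattening is a limit of realizable real triples with distinct $|\gamma_j|$. Along a subsequence they have the same word $w$. Their data lie in $\Gamma_w$ by Propositions 8 and 11(a), and $\Gamma_w$ is closed.

**(2) implies (1).** The cone $\Gamma_w$ contains a datum with five strictly monotone lists. To see this, apply Proposition 11(a) to $X=Y=Z/2$, with $Z$ diagonal and strictly decreasing. Since $\Gamma_w$ is convex and rational, rational data with strictly monotone lists are dense in it. Propositions 11(b) and 8 and Lemma 5 now show that the flattening is realizable.

For $r>0$, let $k_r$ be the number of nonreal pairs of modulus $r$ in $\Sigma$. In the flattening, $r$ occurs at least $k_r$ times with each sign. Apply Lemma 6 with these integers, and with $k_\gamma=0$ for $\gamma<0$. Rotate the resulting pairs to the prescribed arguments by Lemma 7. Let the perturbation tend to zero and apply Lemma 5.

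**(2) is equivalent to (3).** By Lemma 9, it suffices to show that a balanced datum is good exactly when it admits a semistable configuration. We use induction on $n$.

For subobjects $W\subset W'$, the quotient $W'/W$ inherits a configuration whose datum is the difference of the two positions. By (8), any two subobjects satisfy

$$\deg(W+W')+\deg(W\cap W')\ge\deg W+\deg W'.$$

So there is a largest subobject of maximal slope. Iterating in the quotient gives the unique Harder–Narasimhan filtration, whose quotients are semistable with strictly decreasing slopes. Its *shape* is the resulting partition $I_1,\dots,I_m$ of the datum.

Fix a partition into selections with strictly decreasing slopes. Let $\mathcal I$ be the variety of configurations equipped with a filtration by subobjects of positions $I_1$, $I_1\cup I_2$, and so on. We compute its dimension. All pairs below have first index in some $I_p$ and second index in some $I_q$ with $p<q$.

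- Choosing the graded filtration contributes one parameter for each pair $(j,j')$ with $t_j=t_{j'}$.
- The flag $\mathcal E$ amounts to a complete flag in each $V_t$. Each of these flags, and each $F^\xi$, is confined to one orbit of a parabolic group. The codimension of that orbit is the number of pairs of its indices with $i<i'$.
- In a homogeneous basis adapted to $\mathcal E$ and to the filtration, invariance kills one free entry of $N$ for each pair with $j>j'$ and $t_j=-t_{j'}$.

Thus $\mathcal I$ is irreducible, and

$$\dim\mathcal I=\dim\mathcal C_w-\sum_{p<q}c(I_p,I_q).$$

The subset of $\mathcal I$ on which all quotients are semistable is open. Direct sums show that it is nonempty exactly when every $I_p$ admits a semistable configuration. For $m\ge2$ this means, by induction, that every $I_p$ is good. By uniqueness of the filtration, this subset maps bijectively onto the set of configurations of the given shape.

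The shapes partition the irreducible variety $\mathcal C_w$ into finitely many constructible sets, exactly one of which is dense. A shape with $m\ge2$ is dense exactly when all $I_p$ are good and $\sum_{p<q}c(I_p,I_q)=0$. The semistable set is open, so it is nonempty exactly when no such shape exists. This completes the induction.

**Zero entries.** The matrix $A+\varepsilon K$ is invertible for small $\varepsilon\neq0$. The last statement of the theorem therefore follows from Lemma 5. ∎

## 7. Operators: proofs of Theorems 1 and 3

Assume (H). On the orthogonal complement of $H_A$ and of the eigenvectors of $B$ with eigenvalues in $(0,\omega_-)$, we have $A\ge\omega_+$ and $K\le1/\omega_-$ as forms. Hence

$$\operatorname{neg}(A-\mu K)\le N_A+N_K-\kappa\qquad(0\le\mu\le\Omega).\tag{14}$$

Since $K$ is injective, every nonpositive subspace has dimension at most $\kappa$. So any subspace containing a negative definite subspace of dimension $\kappa$ is nondegenerate. By density, $D(A)$ contains such a negative definite subspace.

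Root spaces satisfy the same orthogonality relations as in Section 3. We also use the standard fact that a dense subspace meets every closed subspace of finite codimension densely. The symbol $[\perp]$ denotes orthogonal complements for $[\cdot,\cdot]$.

**Lemma 12.** The sum $E$ of the isolated root spaces is finite-dimensional and nondegenerate. There is a nonpositive $T$-invariant subspace $\mathcal M\subset E^{[\perp]}$, of the maximal dimension $\kappa-\operatorname{neg}(K|_E)$, with spectrum in $[\Omega,\infty)$. The space $\mathcal U_0=E+\mathcal M$ satisfies

$$\dim\mathcal U_0\le N_A+N_K,\qquad A-\Omega K\ge0\ \text{ on }\ D(A)\cap\mathcal U_0^{[\perp]}.$$

*Proof.* Take any finite-dimensional $T$-invariant subspace of $E$. Enlarge it to a finite-dimensional nondegenerate subspace of $D(A)$, and compress $A$ and $K$ to that subspace. The original subspace stays invariant, with the same action. By (6) and (14), its dimension is at most $N_A+N_K$. So $\dim E<\infty$.

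Put $A_0=\max(A,\omega_+)$ and $K_0=\min(|K|,1/\omega_-)$. These are finite rank perturbations of $A$ and $K$. For the $\delta$ in (H), the operator $A_0+\delta K_0$ is nonnegative and injective, and its essential spectrum avoids zero. So it is uniformly positive. The same then holds for every $\delta>0$.

Choose $\delta>0$ such that $-\delta$ is not an eigenvalue of $T$. Then $R=(A+\delta K)^{-1}$ is bounded. Put

$$\Phi=|K|^{1/2},\quad J=\operatorname{sgn}K,\quad \langle x,y\rangle=(Jx,y),\quad S=\Phi R\Phi J,\quad \rho=(\Omega+\delta)^{-1}.$$

The operator $S$ is bounded, injective and self-adjoint for $\langle\cdot,\cdot\rangle$. Also $S\Phi=\Phi RK$ and $\langle\Phi u,\Phi v\rangle=[u,v]$.

A finite-dimensional $S$-invariant subspace equals its image under $S$, so it lies in the range of $\Phi$. It follows that $\Phi$ identifies the finite-dimensional invariant subspaces of $T$ and of $S$, with $\gamma$ corresponding to $(\gamma+\delta)^{-1}$.

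The operator $S$ is a finite rank perturbation of $K_0^{1/2}(A_0+\delta K_0)^{-1}K_0^{1/2}$. The latter has spectrum in $[0,\rho]$, since $A_0\ge\Omega K_0$. By the analytic Fredholm theorem, the spectrum of $S$ outside $[0,\rho]$ consists of isolated eigenvalues of finite algebraic multiplicity.

Their Riesz subspace is $\Phi E$. This part of the spectrum is symmetric under conjugation, so its Riesz projection is self-adjoint for $\langle\cdot,\cdot\rangle$. Thus $E$ is nondegenerate, and $S$ has spectrum in $[0,\rho]$ on the $\langle\cdot,\cdot\rangle$-orthogonal complement $H'$ of $\Phi E$.

Pontryagin's theorem [CP, Theorem 1] says that a bounded self-adjoint operator in a Pontryagin space with $k$ negative squares has a nonpositive invariant subspace of dimension $k$. Applied in $H'$, it gives $\Phi\mathcal M$. By (6) and (14),

$$\dim\mathcal U_0=\operatorname{neg}\bigl((A-\Omega K)|_E\bigr)+\kappa\le N_A+N_K.$$

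It remains to prove positivity. The $\langle\cdot,\cdot\rangle$-orthogonal complement $H''\subset H'$ of $\Phi\mathcal U_0$ is $S$-invariant. It is nonnegative, by maximality of $\mathcal M$. Let $G=(S-\rho/2)^2$. For $x\in H''$, repeated use of the Cauchy–Schwarz inequality gives

$$\langle Gx,x\rangle^{2^k}\le\langle G^{2^k}x,x\rangle\,\langle x,x\rangle^{2^k-1}.$$

The spectral radius formula on $H'$ yields $\langle Gx,x\rangle\le(\rho/2)^2\langle x,x\rangle$. Equivalently, $\langle Sx,Sx\rangle\le\rho\langle x,Sx\rangle$.

Suppose $u=RKv\in\mathcal U_0^{[\perp]}$. Since $RK\mathcal U_0=\mathcal U_0$, we have $v\in\mathcal U_0^{[\perp]}$. So $x=\Phi v\in H''$, and

$$((A-\Omega K)u,u)=\langle x,Sx\rangle-\rho^{-1}\langle Sx,Sx\rangle\ge0.$$

The range of $RK$ is dense in $D(A)$ for the graph norm, because $K$ has dense range. So such vectors $u$ are dense in $D(A)\cap\mathcal U_0^{[\perp]}$ for that norm. ∎

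We now construct matrix models. Some care is needed because $H_B$ need not lie in $D(A)$.

Take finite-dimensional spaces $\mathcal U\subset\mathcal V$ with $\mathcal U_0+H_A\subset\mathcal U\subset D(A)$, where $\mathcal V$ contains a negative definite subspace of dimension $\kappa$. Let $\Pi$ be the Hilbert space orthogonal projection onto $\mathcal V$, and put $K'=\Pi K|_{\mathcal V}$. Then $K'$ is invertible and $\operatorname{neg}K'=\kappa$. Let $A'$ be the Hermitian operator on $\mathcal V$ that equals $\Pi A$ on $\mathcal U$ and whose compression to $\mathcal V\ominus\mathcal U$ is the scalar $\tau$.

**Lemma 13.** For large $\tau$, the operators $A'$ and $A$ have the same eigenvalues below $\omega_+$. Moreover $T'=K'^{-1}A'$ and $T$ have the same isolated root spaces, and the same $N_n(\gamma)$ for all $\gamma\ge\Omega$.

*Proof.* Let $\mathcal W$ be closed and of finite codimension, and let $L$ be bounded and self-adjoint, with $A-L\ge0$ on $\mathcal W\cap D(A)$. We claim that the form $A'-L$ is nonnegative on $\mathcal W\cap\mathcal V$ for large $\tau$.

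It is nonnegative on $\mathcal W\cap\mathcal U$. If $u$ is a null vector there, then $(A-L)u\perp\mathcal W$, by Cauchy–Schwarz and density. So $u$ lies in the kernel of the form on $\mathcal W\cap\mathcal V$. On a complement of $\mathcal W\cap\mathcal U$, the coefficient of $\tau$ is positive definite. Taking a Schur complement proves the claim.

Apply the claim with $\mathcal W=H_A^\perp$ and $L=\omega_+$. Since $A'=A$ on $H_A$, this proves the first assertion. Apply it also with $\mathcal W=\mathcal U_0^{[\perp]}$ and $L=\Omega K$.

We have $T'=T$ on $\mathcal U_0$. So $\mathcal V\cap E^{[\perp]}$ is a $T'$-invariant complement of $E$. Suppose it contains an eigenvector $u$ with eigenvalue $\gamma\notin[\Omega,\infty)$. Then $u$ is orthogonal to $\mathcal M$ and does not lie in $\mathcal M$. Maximality of $\mathcal M$ gives $[u,u]>0$, so $\gamma$ is real. But then

$$0\le((A'-\Omega K')u,u)=(\gamma-\Omega)[u,u]<0,$$

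a contradiction. So the isolated root spaces agree.

For $\gamma\ge\Omega$, both operators have $N_n(\gamma)=\dim(\mathcal M\cap E_\gamma)$. Otherwise we could replace this orthogonal summand of $\mathcal M$ by a larger nonpositive subspace of the root space, contradicting maximality. ∎

**Proof of Theorem 3.** Take $\mathcal U=\mathcal U_0+H_A$ and $\mathcal V=\mathcal U+H_B$. Then $\dim\mathcal V\le2(N_A+N_K)$. We have $K'=K$ on $H_B$, and $0<K'\le1/\omega_-$ on $\mathcal V\ominus H_B$. By Lemma 13, the matrices $A',K'^{-1}$ have the same reduced lists as $A,B$. Add $1\times1$ blocks $(\omega_+,\omega_-)$ to reach the stated length.

Conversely, take the direct sum of a matrix realization with the pair $(-\partial_x^2+\omega_+,\,-\partial_x^2+\omega_-)$ on $L^2(\mathbb R)$. It satisfies (H) and has the required spectra. ∎

**Proof of Theorem 1.** Use Lemma 13 with $\mathcal V=\mathcal U$. The identities in (a) hold for $(A',K')$ by Section 3, and their left sides are those for $(A,K)$. The supremum of $\operatorname{neg}(A'-\mu K')$ over all such $\mathcal U$ is $\operatorname{neg}(A-\mu K)$. This proves (a).

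For (b), choose $\mu\in(0,\Omega)$ above all real isolated eigenvalues. Then (3) and (14) give the first inequality in (4). Adding the first identity in (1) gives the second.

For equality, take the direct sum of the $1\times1$ pairs $(a_i,\omega_-)$ and $(\omega_+,b_i)$. Its $N_A+N_K$ eigenvalues all lie below $\Omega$. Continuous spectrum can be added as in the preceding proof. ∎

## 8. Proof of Corollary 4

By Theorem 3 we may work with matrices. Add $\kappa$ further $1\times1$ blocks $(\omega_+,\omega_-)$. By Theorem 2 and Lemma 9, a datum of the resulting triple has degree zero and a semistable configuration.

Let $m=\dim V_{--}$, so that $m\le\kappa\le\dim V_{++}$. For each $j$ of type $(-,-)$, put $v_j=|\gamma_j|$ if $\gamma_j$ is nonreal, and $v_j=\max(\gamma_j,\Omega)$ otherwise. The left side of the asserted inequality equals

$$\prod_{t_j\ne(+,+)}|\gamma_j|\ \prod_{t_j=(-,-)}v_j.$$

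The space $V_{++}\cap\ker N$ has codimension at most $m$ in $V_{++}$. Choose $k$ so that the subobject $W=V_{++}\cap\ker N\cap\mathcal E_k$ has codimension exactly $m$ in $V_{++}$. Let $O$ be the set of the $m$ indices of type $(+,+)$ missing from its position. We claim that for all $r>0$,

$$\#\{j\in O:|\gamma_j|\ge r\}\le\#\{j:v_j\ge r\}.$$

Let $i$ be the number of entries with $|\gamma_j|\ge r$. The left side is the codimension of $W\cap\mathcal E_i$ in $V_{++}\cap\mathcal E_i$.

- If $i\le k$, this is the rank of $N$ on $V_{++}\cap\mathcal E_i$. It is at most $\dim(V_{--}\cap\mathcal E_i)$, which is at most the right side.
- If $i>k$, it equals $m-\#\{j:t_j=(+,+),\ |\gamma_j|<r\}$. The subtracted number is at least $\#\{j:v_j<r\}$, because of the conjugate entries and the added blocks.

This proves the claim, and hence $\prod_{j\in O}|\gamma_j|\le\prod v_j$.

The complement of the position of $W$ has nonnegative degree. Its $\ell$-indices are $O$ and all indices not of type $(+,+)$. It contains all negative eigenvalues of $A$ and $B$, together with $m+\dim V_{+-}=\kappa$ positive eigenvalues of $A$ and $m+\dim V_{-+}=\nu$ positive eigenvalues of $B$. The product of the moduli of these eigenvalues of $A$ and $B$ is at least $\prod_{i\le\nu+\kappa}|a_ib_i|$. The inequality follows.

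Equality holds for diagonal matrices that pair the negative $a_i$ with the lowest $\nu$ positive $b_i$, and the negative $b_i$ with the lowest $\kappa$ positive $a_i$. ∎
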